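\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Tunneling in Noncommutative Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deformed minisuperspace of the Kantowski-Sachs universe with a cosmological constant and an electric field. The Wheeler-DeWitt equation separates for every value of the deformation parameter $\theta$. Noncommutativity raises a barrier between a recollapsing and an expanding universe, which is absent both in vacuum and at $\theta=0$. We prove that there is a unique tunneling wave function and derive an exact formula for the tunneling probability. This probability always exceeds $(b_-/b_+)^{\pi/3\theta}$, where $b_\pm$ are the radii at which the potential vanishes. For nonzero charge the bound is sharp: it is the limit reached when the barrier becomes infinitely high.
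\end{abstract}
\maketitle

Noncommuting coordinates go back to Snyder \cite{snyder}, and they returned to prominence when they were found in string theory \cite{sw}. Garc\'{\i}a-Compe\'an, Obreg\'on and Ram\'{\i}rez \cite{gor} brought the idea to quantum cosmology by letting the minisuperspace variables fail to commute. They solved the deformed Wheeler-DeWitt equation of the vacuum Kantowski-Sachs universe, and observed numerically that a wave packet with one maximum at $\theta=0$ develops several when $\theta\neq0$. They suggested that the universe might tunnel between the corresponding states.

Their model has since been studied along classical and Bohmian trajectories \cite{bp}, in the WKB approximation \cite{mos,amg}, and as a black hole interior \cite{ldors}. Noncommuting momenta were added in \cite{bbdp}, where the equation was solved numerically. A recent supersymmetric version of the deformation can be found in \cite{la}.

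Tunneling between universes, however, has been inferred from plots of wave packets \cite{gor,dps}. The closest computation that we know is due to Zejak and Dragovich \cite{zd}. They considered an isotropic model whose potential is linear in the noncommuting variables, and found a $\theta^2$ correction to the semiclassical amplitude for creation from nothing. In that model the barrier is already present at $\theta=0$. The commutative Kantowski-Sachs model with a cosmological constant is exactly solvable, and Conradi has discussed tunneling in it in the presence of dust \cite{conradi}. Outside cosmology, imaginary shifts in a wave equation are known to alter tunneling strongly \cite{gm}.

In this paper we show that noncommutativity does produce tunneling between universes, once a cosmological constant is added to the model of \cite{gor}. We also allow an electric field. We prove existence and uniqueness of the tunneling wave function whenever there is a barrier, and obtain an exact formula for the probability. For nonzero charge this formula gives an optimal lower bound that does not depend on the height of the barrier. We use neither an expansion in $\theta$ nor a semiclassical approximation.

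The Kantowski-Sachs metric is
\begin{equation}
ds^2=-N^2dt^2+a^2dr^2+b^2dS_2^2 ,
\end{equation}
where $dS_2^2$ is the metric of the unit sphere, $a=e^{\sqrt3\beta}$ and $b=e^{-\sqrt3(\beta+\Omega)}$. Let $\Lambda$ be the cosmological constant and $Q$ the charge of a radial electric field. In the normalization and factor ordering of \cite{gor}, the Wheeler-DeWitt equation reads
\begin{equation}
\Big[P_\beta^2-P_\Omega^2-48a^2b^2\Big(1-\Lambda b^2-\frac{Q^2}{b^2}\Big)\Big]\Psi=0 .
\label{wdw}
\end{equation}
The deformation $[\hat\Omega,\hat\beta]=i\theta$ makes the potential act by the Moyal product. Equivalently, the potential becomes a Weyl ordered function of $\hat\Omega=\Omega-\frac\theta2P_\beta$ and $\hat\beta=\beta+\frac\theta2P_\Omega$.

The potential now depends on $\beta$, so the separation of variables of \cite{gor} is not available. We use instead the null coordinates $u=\ln(a^2b)$ and $v=\ln b$, with momenta $p_u=-i\partial_u$ and $p=-i\partial_v$, and we set
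\begin{equation}
h=6\theta,\qquad \omega=\pi/h .
\end{equation}
Then $P_\beta^2-P_\Omega^2=-12p_up$, while $\hat u=u-\frac h2p$ and $\hat v=v+\frac h2p_u$. Conjugation by the unitary operator $e^{-ihp_up/2}$ turns these into $\hat u=u-hp$ and $\hat v=v$, so that the noncommutative radius is diagonal.

Every term of the potential has the form $e^{u+jv}$, and Weyl ordering gives $e^{\hat u+j\hat v}=e^ue^{-hp/2}e^{jv}e^{-hp/2}$. Therefore the ansatz $\Psi=\exp(ie^u/\kappa)\,\psi(v)$, with $\kappa$ real, separates the deformed equation. It leaves $H\psi=0$, where
\begin{gather}
H=p+B,\qquad B=e^{-hp/2}\,V\,e^{-hp/2},\nonumber\\
V(v)=4\kappa\left(e^v-\Lambda e^{3v}-Q^2e^{-v}\right).
\end{gather}
Explicitly,
\begin{equation}
H\psi(v)=-i\psi'(v)+V(v+\tfrac{ih}2)\,\psi(v+ih)=0 .
\label{eq}
\end{equation}

For $\theta=0$ the solution is a pure phase and nothing is reflected. The classical solutions are then the Reissner-Nordstr\"om-de Sitter metrics $a^2b=4\kappa^2(2M-b+\Lambda b^3/3-Q^2/b)$, so $\kappa$ measures the length of the universe in the $r$ direction.

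For $\theta\ne0$ the classical constraint is $pe^{hp}=-V(v)$, and $\dot v=1+hp$. It has real solutions only where $hV\le1/e$. The function $b-\Lambda b^3-Q^2/b$ is increasing for $\Lambda\le0$ and concave for $\Lambda>0$. Hence a forbidden interval can separate two allowed ones only if
\begin{equation}
\theta\kappa>0,\qquad \Lambda>0,\qquad 4\Lambda Q^2<1 .
\label{range}
\end{equation}

The vacuum model is outside this range. There $H=e^{-ihp^2/2}(p+4\kappa e^v)e^{ihp^2/2}$ is unitarily equivalent to the commutative operator, and there is a single classical history for each $\kappa$. Whatever maxima a wave packet may display, there is no second history into which the universe could tunnel.

From now on we assume (\ref{range}). Complex conjugation reverses the signs of $\theta$ and $\kappa$, so we take both positive. The potential $V$ is positive between the points $v_\pm=\ln b_\pm$, with
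\begin{equation}
b_\pm^2=\frac{1\pm\sqrt{1-4\Lambda Q^2}}{2\Lambda},
\end{equation}
and negative outside. For $Q=0$ we have $b_-=0$, and all terms and factors that refer to $v_-$ below are to be omitted.

A barrier appears as soon as $h\max V>1/e$, and its height grows linearly with $\kappa$. There are then two classical histories. In the first, the radius grows from $b=0$, turns back at the barrier, and approaches $b_-$ with $p\to-\infty$. In the second, it leaves $b_+$ with $p=-\infty$, contracts to the barrier, and then grows without bound. We want the probability of passing from the first history to the second.

An equation with imaginary shifts must be accompanied by analyticity conditions \cite{ft}. Here they are dictated by the product that defines $B$: we continue a function by $ih/2$, multiply it by $V$, and continue it again. Write $x={\rm Re}\,v$, let $\|\cdot\|_s$ be the norm of $L^2[s,s+1]$, and put
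\begin{equation}
{\cal N}=\sup_s\|\phi\|_s,\qquad {\cal E}=\sum_{n\in\mathbb Z}\|H\phi\|_n .
\end{equation}
We call $\phi$ {\it admissible} if the following holds. It is meromorphic in some strip $-\delta<{\rm Im}\,v<h+\delta$ and has no poles with ${\rm Im}\,v<h/2$. The product $V(v-ih/2)\phi(v)$ is holomorphic in the whole strip. Finally, $\phi$ grows at most exponentially as $|x|\to\infty$, and ${\cal N}$ and ${\cal E}$ are finite.

To construct the current, write $f^*(v)=\overline{f(\bar v)}$ and define
\begin{equation}
g(v)=\phi(v+\tfrac{ih}2),\qquad R=V g\,g^* .
\end{equation}
On the real axis $R=V|g|^2$ has the sign of $V$. In the strip $|{\rm Im}\,v|\le h/2$ the function $R=R^*$ is holomorphic, except for possible simple poles at $v_\pm$. Their residues are $\mp F_\pm/2\pi$, where
\begin{equation}
F_\pm=2\pi|V'(v_\pm)|\,\big|{\rm Res}_{v_\pm}g\big|^2\ge0 .
\end{equation}
On the upper edge of the strip,
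\begin{equation}
R(x+\tfrac{ih}2)=\bar\phi\,(i\phi'+H\phi).
\label{edge}
\end{equation}
Twice the imaginary part of this is $(|\phi|^2)'+\sigma$, where $\sigma=2\,{\rm Im}(\bar\phi H\phi)$ satisfies $\int|\sigma|\,dx\le2{\cal NE}$. It follows that
\begin{equation}
J(x)=|\phi(x)|^2-\int_{-h/2}^{h/2}R(x+iy)\,dy
\label{current}
\end{equation}
obeys $J'=-\sigma$, apart from jumps $\pm F_\pm$ at $v_\pm$. Its limits $J_L$ at $-\infty$ and $J_R$ at $+\infty$ are thus related by
\begin{equation}
J_R=J_L-F_-+F_+-\int\sigma\,dx .
\label{balance}
\end{equation}

Up to a positive factor, $J$ is the deformation of the $v$ component of the Klein-Gordon current, which we use to define probabilities \cite{vilenkin}. A pole at $v_\pm+ih/2$ gives a tail $e^{hk/2-ikv_\pm}$ in the Fourier transform as $k\to-\infty$. The poles therefore represent the classical branches with $p\to-\infty$. The flux $F_-$ recollapses to $b_-$, and $F_+$ is the flux that enters along the second history.

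A {\it tunneling wave function} is an admissible solution of (\ref{eq}) with $F_+=0$. The tunneling probability is ${\cal T}=J_R/J_{\rm in}$. For $Q\ne0$ the incident flux is $J_{\rm in}=J_L$. For $Q=0$ both the incident and the reflected branch reach $b=0$, the incident one with $p\to0$. We will see that $\psi$ then tends to a constant $c$, and $J_{\rm in}=|c|^2$.

Our result is the following. {\it Throughout the range (\ref{range}), with $\theta>0$, there is a nonzero tunneling wave function, unique up to a constant factor. If it is normalized by $J_{\rm in}=1$, then}
\begin{gather}
{\cal T}=q+(1-q)\,\frac\omega2\int_{-\infty}^{\infty}\frac{|\psi(x)|^2\,dx}{\cosh^2\omega(x-v_+)},
\label{main}\\
q=\left(b_-/b_+\right)^{\pi/3\theta},\nonumber
\end{gather}
{\it and $q<{\cal T}\le1$. If $Q\neq0$, and $\kappa\to\infty$ with $\theta$, $\Lambda$ and $Q$ fixed, then}
\begin{equation}
{\cal T}=q+\frac{q\ln(1/q)}{\ln\kappa}+o\Big(\frac1{\ln\kappa}\Big).
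\label{limit}
\end{equation}
We first derive a sum rule, which gives (\ref{main}). For $Q\ne0$ we then prove uniqueness, the limit (\ref{limit}) and existence, in this order. The case $Q=0$ needs one more estimate and is treated last.

The sum rule holds for every admissible $\phi$. It exploits the fact that functions of period $ih$ formally commute with $B$, as in Faddeev's modular double \cite{faddeev}. The use of a hyperbolic tangent is suggested by Kato's positive commutators \cite{kato}.

We need a bound on $R$ at infinity. Near the real axis $\phi$ and $H\phi$ are holomorphic and grow at most exponentially, and their norms $\|\cdot\|_s$ are bounded. Combine Cauchy's estimates with the interpolation inequality $\|f\|_{C^1}\le C_n\|f\|_{L^2}^{1-2/n}\|f\|_{W^{n,2}}^{2/n}$ on unit intervals, with $n$ large. This shows that $\phi$, $\phi'$ and $H\phi$ are $O(e^{\epsilon|x|})$ on the real axis for every $\epsilon>0$. By (\ref{edge}) and the Phragm\'en-Lindel\"of theorem, the same is true of $R$ across its strip as $|x|\to\infty$.

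Now take a real $s\neq v_\pm$ and integrate $R(v)\coth\omega(v-s)$ around the rectangle $|x|\le X$, $|{\rm Im}\,v|\le h/2$. On the horizontal sides the second factor equals $\tanh\omega(x-s)$, and they contribute
\[
-i\int_{-X}^X\big[(|\phi|^2)'+\sigma\big]\tanh\omega(x-s)\,dx .
\]
By (\ref{current}) and the bound on $R$, each vertical side contributes $i(|\phi|^2-J)(\pm X)+o(1)$. After an integration by parts the boundary values of $|\phi|^2$ cancel as $X\to\infty$. The residues at $s$ and $v_\pm$ then give
\begin{align}
&2m(s)-2hR(s)=J_L+J_R-F_-\coth\omega(s-v_-)\nonumber\\
&\quad+F_+\coth\omega(s-v_+)+\int\sigma\tanh\omega(x-s)\,dx,
\label{sum}
\end{align}
where
\begin{equation}
m(s)=\frac\omega2\int\frac{|\phi(x)|^2\,dx}{\cosh^2\omega(x-s)} .
\end{equation}

For a tunneling wave function, $\sigma=F_+=0$ and $J_L=J_R+F_-$. The sum rule becomes
\begin{equation}
m(s)-hR(s)=J_R-\frac{F_-}{e^{2\omega(s-v_-)}-1}.
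\label{sum2}
\end{equation}
Since $g$ is regular at $v_+$, we have $R(v_+)=0$. As $q=e^{-2\omega(v_+-v_-)}$, the limit $s\to v_+$ yields
\begin{equation}
J_R=m(v_+)+\frac{q}{1-q}\,F_- .
\label{key}
\end{equation}
Thus $J_R>0$ unless $\psi=0$. For $Q\ne0$ it follows that $J_L\ge J_R>0$. Putting $J_L=1$, $J_R={\cal T}$ and $F_-=1-{\cal T}$ in (\ref{key}), we obtain (\ref{main}) and $q<{\cal T}\le1$.

We next show that $\psi$ is small wherever the potential is large. Let $Q\neq0$ and $J_L=1$. Until (\ref{limit}) is proved, $C$ denotes constants that depend only on $\theta$, $\Lambda$ and $Q$. Put
\[
d_\pm(x)=\min(1,|x-v_\pm|),\qquad D(x)=\kappa(e^{3x}+e^{-x}),
\]
so that $|V|$ is comparable to $Dd_-d_+$ and $D(x)\le e^{3|x-s|}D(s)$.

If $s$ is at distance at least one from $[v_-,v_+]$, then $R(s)\le0$, and (\ref{sum2}) gives $m(s)\le C$. Every unit interval is within a fixed distance of such a point. Hence ${\cal N}\le C$, so $m\le C$ everywhere, and (\ref{sum2}) gives $|R|\le C/d_-$ on the real axis. Equation (\ref{eq}) continues $\psi$ holomorphically down to ${\rm Im}\,v=-h$, with $\psi'(x-ih/2)=-iVg$. Therefore
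\begin{equation}
|\psi(x+\tfrac{ih}2)|^2\le\frac{C}{Dd_-^2d_+},\qquad
|\psi'(x-\tfrac{ih}2)|^2\le CD .
\label{lines}
\end{equation}

To localize these bounds we use the weight
\begin{equation}
G_s(v)=\Big[\cosh\frac{v-s}h\Big]^{-2h}\prod_\pm\frac{v-v_\pm-ih/2}{v-v_\pm-2ih},
\end{equation}
which is holomorphic for $|{\rm Im}\,v|\le h$. For $-h/2\le{\rm Im}\,v\le0$ its modulus is comparable to $e^{-2|x-s|}$, and $|G_s'|\le C|G_s|$. On the line ${\rm Im}\,v=h/2$ it is bounded by $Cd_-d_+e^{-2|x-s|}$.

The function $f=G_s\psi$ is holomorphic for $|{\rm Im}\,v|\le h/2$. It decays exponentially on both edges by (\ref{lines}), and hence inside by Phragm\'en-Lindel\"of. Let $\hat f$ be its unitary Fourier transform. Plancherel's theorem on the two edges gives
\begin{align*}
\int e^{-hk}|\hat f|^2dk&\le C/D(s),\\
\int k^2e^{hk}|\hat f|^2dk&\le CD(s)+C\int e^{hk}|\hat f|^2dk .
\end{align*}
The last term can be absorbed, because $Ce^{hk}\le\frac12k^2e^{hk}+C'$ and $\int|f|^2dx\le C$. Set $\ell=\ln D(s)$ and $t=hk-\ell$. For $\ell\ge1$ we have shown that
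\begin{equation}
\int w\,|\hat f|^2dk\le C,\qquad w=e^{-t}+k^2e^{t}.
\label{weight}
\end{equation}
If $hk\ge\ell/2$, then $w\ge2k\ge\ell/h$, and otherwise $w\ge e^{\ell/2}$. So $w\ge\ell/C$ for all $k$, and
\begin{equation}
\|\psi\|_s^2\le C\int|f|^2dx\le\frac{C}{\ln D(s)} .
\label{decay}
\end{equation}

Uniqueness follows. By (\ref{decay}), $m(s)\to0$ as $s\to-\infty$, and (\ref{sum2}) gives
\begin{equation}
J_L=\lim_{s\to-\infty}h\,|V(s)|\,|\psi(s+\tfrac{ih}2)|^2 .
\end{equation}
On the space of tunneling wave functions, $J_L$ is thus a limit of Hermitian forms of rank at most one. It is also positive definite. That space therefore has dimension at most one.

Let us now send $\kappa\to\infty$. Since $D\ge\kappa$, (\ref{decay}) gives ${\cal N}^2\le C/\ln\kappa$, and so ${\cal T}\to q$ by (\ref{main}). To find the correction, fix $s$, so that $\ell=\ln\kappa+O(1)$. For large $\ell$ we have $w\ge e^{|t|}$, and thus $|t|/w\le(\ln w)/w\to0$ uniformly in $k$. By (\ref{weight}), $\int t|\hat f|^2dk\to0$. Using (\ref{edge}) and $\int|f|^2dx\to0$, we find
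\begin{align*}
\ln\kappa\int|f|^2dx&=h\int k|\hat f|^2dk+o(1)\\
&=-h\,{\rm Re}\!\int G_sG_s^*\,R(x+\tfrac{ih}2)\,dx+o(1).
\end{align*}

Move the last contour down by $h/4$ and insert the analytic continuation of (\ref{sum2}). The term $m(x+ih/4)$ is $O({\cal N}^2)$ and disappears in the limit. Moving the contour back in the remaining terms, we obtain
\begin{gather}
\ln\kappa\int|G_s|^2|\psi|^2dx\to\int|G_s|^2\rho\,dx,\nonumber\\
\rho(x)=q+\frac{1-q}{e^{2\omega(x-v_-)}+1}.
\label{profile}
\end{gather}
The measures $\ln\kappa\,|\psi|^2dx$ have uniformly bounded mass on unit intervals. The Fourier transform of $\cosh^{-4h}(x/h)$ is proportional to $|\Gamma(2h+ihk/2)|^2$, which has no zeros. Since (\ref{profile}) holds for all $s$, the only weak limit point of these measures is $\rho\,dx$. With $\tau=e^{2\omega(x-v_+)}$, this gives
\[
m(v_+)\ln\kappa\to\int_0^\infty\frac{q\,d\tau}{(1+\tau)(q+\tau)}=\frac{q\ln(1/q)}{1-q},
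\]
and (\ref{limit}) is proved.

We turn to existence, for which we use the standard duality with an a priori estimate. Constants may now depend on $\kappa$. We first need a holomorphic admissible function $\phi_0$ with $J_L=1$ and $J_R=0$, that is, a wave that enters and does not leave.

For $Q\ne0$ define $z(v)$, with $z>1$ for real $v$, by
\[
(z-1)e^{z-1}=4h\kappa Q^2e^{-v} .
\]
For large $x_0$ this function is holomorphic in the half-strip $x\le-x_0$, $|{\rm Im}\,v|\le2h$, where $z\sim|x|$ and ${\rm Im}\,z$ is bounded. The first three derivatives of $z^2/2$ are $1-z$, $1-1/z$ and $O(z^{-2})$. Thus $\phi_1=z^{-1/2}e^{-iz^2/2h}$ grows at most exponentially, and Taylor's formula gives
\begin{align*}
\phi_1(v+ih)&=e^{1-z+ih/2}\,[1+O(z^{-2})]\,\phi_1(v),\\
-i\phi_1'(v)&=[(z-1)/h+O(z^{-1})]\,\phi_1(v).
\end{align*}
Since $hV=-(z-1)e^{z-1}[1+O(e^{2x})]$, the leading terms of $H\phi_1$ cancel, and $H\phi_1=O(|x|^{-3/2})$ on the real axis. In the same way $R\to-1/h$ uniformly across its strip, so $J\to1$.

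Let $\phi_0(v)$ be the integral of $e^{-(v'-v)^2}\phi_1(v')/2\pi i(v'-v)$ over the two horizontal edges of the half-strip, positively oriented. It is holomorphic for $|{\rm Im}\,v|<2h$. By Cauchy's formula, up to terms with Gaussian decay, it equals $\phi_1$ as $x\to-\infty$ and vanishes as $x\to+\infty$. It therefore has the required properties.

Let ${\cal D}$ be the space of admissible functions that decay faster than any exponential in their strip and have no pole at $v_-+ih/2$. For $\chi\in{\cal D}$, the function $\phi=\phi_0+\chi$ has $J_L=1$ and $J_R=F_-=0$. So (\ref{balance}) gives
\begin{equation}
1+F_+\le2{\cal NE}.
\label{apriori}
\end{equation}
At distance at least one from $[v_-,v_+]$ we have $R\le0$, and (\ref{sum}) and (\ref{apriori}) give $m(s)\le C{\cal NE}$. Hence ${\cal N}\le C{\cal E}$, and then (\ref{apriori}) gives ${\cal E}\ge1/C$, uniformly in $\chi$.

This says that $H\phi_0$ is not in the closure of $H{\cal D}$ for the norm $\sum_n\|\cdot\|_n$. The dual norm is $\sup_n\|\cdot\|_n$. By the Hahn-Banach theorem there is a function $\psi\neq0$ on the real line, with $\sup_s\|\psi\|_s<\infty$, such that
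\begin{equation}
\int\psi\,\overline{H\chi}\,dx=0\qquad\text{for all }\chi\in{\cal D}.
\label{weak}
\end{equation}
In particular $\psi$ solves the equation when tested against Gaussians, on which the Moyal series converges.

It remains to show that $\psi$ is admissible and has $F_+=0$. The zeros of $V$ are simple and lie at $v_\pm+i\pi n$. Let $\Pi$ be the monic polynomial with simple zeros at the points $v_\pm+ih/2+i\pi n$, $0\le n\le h/2\pi$, with the exception of $v_-+ih/2$. Then
\[
L(v)=V(v-\tfrac{ih}2)/\Pi^*(v-ih)
\]
is entire. For small $\delta$, its only zero with $-2\delta\le{\rm Im}\,v\le h/2$ is $v_-+ih/2$.

Take $\chi=\zeta^*/\Pi\in{\cal D}$ in (\ref{weak}), with $\zeta(v)=e^{-(v+ih-s)^2-ik(v+ih)}$. With the derivative understood as a distribution, this gives
\begin{align*}
I_s(k)&\equiv\int e^{-ikx-(x-s)^2}L\psi\,dx\\
&=e^{hk}\int e^{-ikx-(x+ih-s)^2}\,\frac{i\psi'}{\Pi^*}\,dx .
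\end{align*}
Thus $|I_s(k)|\le Ce^{3|s|}\min\{1,(1+|k|)e^{hk}\}$. Consequently
\[
Y(v)=\frac{e^{(v-s)^2}}{2\pi}\int I_s(k)\,e^{ikv}dk
\]
is holomorphic for $0<{\rm Im}\,v<h$. Its distributional boundary values are $L\psi$ on the lower edge and $i\psi'/\Pi^*$ on the upper edge. It is therefore independent of $s$, and the choice $s=x$ gives $|Y(x+iy)|\le Ce^{3|x|}[y(h-y)]^{-2}$.

On the real axis, $\psi'$ is the boundary value from above of $(Y/L)'$, and from below of $-i\Pi^*(v)Y(v+ih)$. By the edge-of-the-wedge theorem it is holomorphic across the axis. Near the axis it obeys $|\psi'(x+iy)|\le Ce^{C|x|}|y|^{-3}$. The maximum principle, applied to $[(v-x)^2-\delta^2]^3\psi'(v)$ on the disk $|v-x|\le\delta$, removes the factor $|y|^{-3}$.

So $Y$ extends across both edges with at most exponential growth. The function $\psi=Y/L$ is admissible, solves (\ref{eq}), and is regular at $v_++ih/2$. This completes the proof for $Q\ne0$.

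For $Q=0$ the potential is positive at small radius, so the sum rule alone does not bound $\phi$ there. The missing estimate is the following. If $\phi$ is admissible and $|R|\le K^2/d_+$ on the real axis, then there is a constant $c$, linear in $\phi$, such that
\begin{equation}
\|\phi-c\|_s\le C{\cal E}+C(K+{\cal N})|s|^{-1/2}
\label{small}
\end{equation}
for all $s$ below a fixed negative number.

To prove it, let $f=G_s\phi$ and $f_B=G_sB\phi$. We have $|g|^2=|R/V|$ and $|B\phi(x-ih/2)|^2=|VR|$, and $|V|$ is comparable to $d_+(e^x+e^{3x})$. Shifting contours as before, we find
\[
\int\! e^{-hk}|\hat f|^2dk\le CK^2e^{-s},\quad \int\! e^{hk}|\hat f_B|^2dk\le CK^2e^{s}.
\]
For $hk<s-\ln|s|$ use the first bound and $G_s\phi'=f'-G_s'\phi$. For the remaining $k$ use the second bound and $G_s\phi'=iG_sH\phi-if_B$. Together they give
\begin{equation}
\int\frac{|\widehat{G_s\phi'}|^2}{1+k^2}\,dk\le C{\cal E}^2+C\,\frac{K^2+{\cal N}^2}{|s|}.
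\label{negative}
\end{equation}

Let $A(s)=\int\gamma(x-s)\phi\,dx$, where $\gamma(x)=\pi^{-1/2}e^{-x^2}$. For $\eta\in L^2[s,s+1]$, let $\Phi$ be the decaying primitive of $\eta-\gamma(x-s)\int\eta$. Then $\int(\phi-A(s))\eta\,dx=-\int\phi'\Phi\,dx$, and the $W^{1,2}$ norm of $\Phi/G_s$ is at most $C\|\eta\|_s$. So the right side of (\ref{negative}) also bounds $\|\phi-A(s)\|_s^2$. Moreover,
\[
A'(s)=i\int\big[\gamma(x-s)H\phi-\gamma(x-s-\tfrac{ih}2)\,Vg\big]dx .
\]
The first term has $L^1$ norm in $s$ at most ${\cal E}$, and the second is bounded by $CKe^{s/2}$. Hence $A(s)$ has a limit $c$ as $s\to-\infty$, and (\ref{small}) follows.

For existence we now take $\phi_0=\frac12\,{\rm erfc}\,v$, which has $J_L=1$ and $J_R=0$. For $\phi=\phi_0+\chi$, (\ref{apriori}) still holds. The sum rule allows $K=C({\cal N}+{\cal E})$, and it gives $m(s)\le C{\cal NE}$ for $s\ge v_++1$. Fix $s_0$, independent of $\chi$, so that the right side of (\ref{small}) is at most $C{\cal E}+{\cal N}/4$ for $s\le s_0$. For $s\ge s_0$ the bound on $m$ gives $\|\phi\|_s\le C\sqrt{\cal NE}$. Estimating $|c|$ at $s=s_0$, we obtain
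\[
{\cal N}\le C\sqrt{\cal NE}+C{\cal E}+{\cal N}/2 .
\]
Thus again ${\cal N}\le C{\cal E}$, and the rest of the existence proof is unchanged.

Finally, let $\psi\ne0$ be any tunneling wave function with $Q=0$. Then ${\cal E}=0$, and $R$ is bounded by (\ref{sum2}). So (\ref{small}) gives $m(s)\to|c|^2$ as $s\to-\infty$. Since $R\ge0$ there, (\ref{sum2}) and (\ref{key}) give
\[
|c|^2\ge J_R=m(v_+)>0 .
\]
The linear map $\psi\mapsto c$ is therefore injective, which proves uniqueness. The same relation is (\ref{main}) with $q=0$, and it gives $0<{\cal T}\le1$. All our statements are now proved.

Let us look at the consequences. A universe that classically must recollapse has a positive probability of crossing to the expanding history. If it is charged, no barrier, however high, reduces this probability below $q$. For $\theta=4$, the value used in \cite{gor}, and $b_+=2b_-$, we find ${\cal T}>2^{-\pi/12}>0.83$ for every $\kappa>0$. Since $\kappa$ measures the length of the universe, the effect persists for arbitrarily long universes. On the other hand, $q$ vanishes to all orders in $\theta$, so it cannot be found from a truncated Moyal expansion.

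The finite limit recalls the Klein paradox \cite{klein}, and it has a simple heuristic explanation. Under a high barrier, the complex roots of $pe^{hp}=-V$ closest to the real axis have $|{\rm Im}\,p|\simeq\omega(1-1/\ln\kappa)$. The rate at which the wave function decays thus saturates at $\pi/6\theta$. The WKB factor $\exp(-2\int|{\rm Im}\,p|\,dv)$ is then approximately $q^{1-1/\ln\kappa}$, in agreement with both terms of (\ref{limit}).

These results have the usual limitations of minisuperspace. They refer to the deformation and the ordering of \cite{gor}, and ${\cal T}$ is a ratio of fluxes, whose reading as a process requires a choice of time orientation \cite{conradi}. Along a classical history $e^u$ is fixed only up to an additive constant, which at $\theta=0$ is proportional to the mass. The scattering picture applies to wave packets for which this constant is large enough that $e^u$ stays positive near the barrier.

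We have not found the wave function in closed form, nor the behavior of ${\cal T}$ at large $\kappa$ when $Q=0$. It would also be interesting to include a scalar field or noncommuting momenta \cite{bbdp}, for which our separation of variables does not apply.

In summary, the tunneling between universes suggested in \cite{gor} takes place once a positive cosmological constant is present, through a barrier created by noncommutativity itself. Its probability satisfies the exact relation (\ref{main}). For a charged universe its greatest lower bound is $(b_-/b_+)^{\pi/3\theta}$, which depends only on $\theta$ and $\Lambda Q^2$.

\end{document}
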